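\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ISP}{\mathrm{ISP}}
\newcommand{\SSP}{\mathrm{SSP}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\pair}[2]{{\prec}#1,#2{\succ}}

\title[Large cardinals and side conditions]{A short proof of the large cardinal characterizations through Neeman's pure side condition forcing}
\author{Claude}
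\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holy, L\"ucke and Njegomir proved that many large cardinal properties, from inaccessibility to almost hugeness, are equivalent to combinatorial statements about $\omega_2$ in extensions by Neeman's pure side condition forcing. They also showed that, at inaccessible cardinals, these statements are equivalent to the large cardinal properties themselves. We give a short proof of their theorem that includes everything needed about the forcing. The two families of equivalences are obtained from the same arguments, and the hypothesis for $\lambda$-ineffability is weakened from $\lambda^{<\theta}=\lambda$ to $\lambda^\omega=\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

When a large cardinal is collapsed to become $\omega_2$, some of its combinatorics usually survives. One may ask whether enough survives to recover the large cardinal in the ground model itself, and not just in an inner model. Holy, L\"ucke and Njegomir \cite{HLN} made this question precise in the following way.

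\begin{definition}
A sequence $\langle\PP(\theta)\mid\theta\in\mathrm{Card}\rangle$ of partial orders \emph{characterizes} a property $\Phi$ \emph{through} $\varphi$ if $\ZFC$ proves that an infinite cardinal $\theta$ satisfies $\Phi$ exactly when $\PP(\theta)$ forces $\varphi(\theta)$. The characterization is \emph{strong} if $\ZFC$ also proves that $\Phi$ and $\varphi$ agree on inaccessible cardinals.
\end{definition}

They observed that the L\'evy collapse cannot characterize inaccessibility, and proved the following theorem about the pure side condition forcing $\PP_\theta$ of Neeman \cite{Nee}. A cardinal $\theta$ is \emph{countably inaccessible} if it is regular and $\delta^\omega<\theta$ for all $\delta<\theta$. The other notions are recalled in the sections that treat them.

\begin{theorem}[\cite{HLN}]\label{main}
\leavevmode
\begin{enumerate}
\item An infinite cardinal $\theta$ is countably inaccessible if and only if $\PP_\theta$ forces it to be a regular cardinal above $\omega_1$. In this case $\PP_\theta$ forces $\theta=\omega_2$, and $\theta$ is inaccessible if and only if $\PP_\theta$ forces that there are no weak Kurepa trees.
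\item Let $\theta$ be inaccessible and let $G$ be $\PP_\theta$-generic over $\V$. If $\Phi$ is a property in the left column below and $\varphi$ is any one of the principles to its right, then
\[
\V\models\Phi(\theta)\iff\V[G]\models\varphi(\theta)\iff\V\models\varphi(\theta).
\]
\end{enumerate}
\begin{center}\upshape\small
\begin{tabular}{l|l}
$\Phi$ & $\varphi$\\ \hline
Mahlo & internally AP Mahlo; no special $\theta$-Aronszajn trees\\
$\Pi^m_n$-indescribable $(m,n>0)$ & internally AP $\Pi^m_n$-indescribable; tree property (if $m=n=1$)\\
subtle & internally AP subtle; $\SSP(\theta)$\\
$\lambda$-ineffable $(\lambda=\lambda^\omega\geq\theta)$ & internally AP $\lambda$-ineffable; $\ISP(\theta,\lambda)$\\
supercompact & internally AP supercompact; $\ISP(\theta,\lambda)$ for all $\lambda\geq\theta$\\
$\gamma$-supercompact $(\gamma\geq\theta)$ & AP-generically $\gamma$-supercompact\\
almost huge with target $\lambda$ & AP-generically almost huge with target $\lambda$
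\end{tabular}
\end{center}
\end{theorem}

Let $\varphi_0(\theta)$ say that $\theta$ is a regular cardinal above $\omega_1$ and that, for uncountable cardinals $\mu<\theta$, every tree of size and height $\mu$ has fewer than $\theta$ cofinal branches. Inaccessible cardinals satisfy $\varphi_0$. So the theorem shows that the forcings $\PP_\theta$ strongly characterize inaccessibility through $\varphi_0$, and each $\Phi$ in the table through $\varphi_0\wedge\varphi$. Ineffable and measurable cardinals are the cases $\lambda=\theta$ and $\gamma=\theta$. Almost huge and super almost huge cardinals are obtained by asking for some target and for arbitrarily large targets, respectively. In \cite{HLN}, the fourth row is proved for $\lambda=\lambda^{<\theta}$.

Our proof keeps the plan of \cite{HLN}, which is to lift embeddings in one direction and to use the $\sigma$-approximation property in the other. It is shorter for the following reasons.
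\begin{itemize}
\item All facts about the forcing come from one amalgamation lemma, which we prove by a short induction. We need neither the $\theta$-chain condition nor the analysis of complete suborders.
\item The strength of the characterizations needs no separate proofs. It is the case of a trivial suborder of $\PP_\theta$.
\item For indescribable, subtle and $\lambda$-ineffable cardinals, we apply the defining property directly, once in each case. This avoids the small embedding characterizations of \cite{HLN2}, Hauser's characterization of indescribability, and guessing models.
\item For generic embeddings, a three-line observation on preimages replaces the long proof of \cite[Lemma 7.1]{HLN}, and no direct limit of generic ultrapowers is formed.
\end{itemize}

Several ideas come from earlier work. The results of Section \ref{sec:forcing} are due to Neeman \cite{Nee}. The passage from strongly generic conditions to approximation goes back to Mitchell \cite{Mit}; for quotients, see also Cox and Krueger \cite{CK}. Coding names into lists is the method of \cite{HLN2,HLN}, which builds on Wei\ss\ \cite{Wei} and was generalized by Jakob \cite{Jak}. The list that we use to pull $\ISP$ back to the ground model is taken from Viale and Wei\ss\ \cite[Section 6]{VW}, who credit Magidor with the idea. Defining ground model power sets by approximation is done as in \cite{HLN}. Lemma \ref{descent} is in the spirit of Hamkins's theorems in \cite{Ham}, but the embedding need not lie in the model on which it acts, and its target need not be closed.

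Beyond basic forcing, we quote only classical facts about large cardinals, and we state them where they are used.

\section{Neeman's pure side condition forcing}\label{sec:forcing}

The theory $\ZFC^-$ includes Collection and the Well-Ordering Principle. The letter $\chi$ denotes a sufficiently large regular cardinal.

\begin{definition}
Let $K$ be a transitive set. A \emph{node} is an elementary submodel of $K$ that belongs to $K$ and is either countable (a \emph{small} node) or transitive and closed under $\omega$-sequences (a \emph{transitive} node). A \emph{path} is a finite set of nodes that can be listed so that each node is an element of the next. The partial order $\PP(K)$ consists of the paths that are closed under intersections, ordered by reverse inclusion. We set $\PP_\theta=\PP(\HH(\theta))$.
\end{definition}

In this section, $K$ is a transitive model of $\ZFC^-$ with $\omega_1\in K$ and ${}^\omega K\subseteq K$. Examples are the sets $\HH(\theta)$ for regular $\theta>\omega_1$. A transitive node $W$ is again such a model, and $\PP(W)=\PP(K)\cap W$.

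We write $M<N$ if $M$ has smaller rank than $N$. The following facts are immediate and will be used tacitly.
\begin{itemize}
\item If $M\in N$ are nodes, and $M$ is small or $N$ is transitive, then $M\subseteq N$.
\item If $M<N$ lie on a path, then $M\in N$, unless $N$ is small and a transitive node of the path lies strictly between them.
\item If $M$ is a small node and $W\in M$ is a transitive node, then $M\cap W$ is a small node that belongs to $W$.
\end{itemize}
For conditions $p$ and $q$, put $p\wedge q=p\cup q\cup\{M\cap N\mid M\in p,\ N\in q\}$.

\begin{lemma}\label{amalg}
Let $p$ and $q$ be conditions, let $Q\in p$, and assume $p\cap Q\subseteq q\subseteq Q$. Then $p\wedge q$ is a condition. If $Q$ is transitive, then $p\wedge q=p\cup q$.
\end{lemma}

\begin{proof}
The set $p\wedge q$ is closed under intersections, so we must show that it is a path. Put $p^+=\{M\in p\mid M\geq Q\}$. For $M\in p$ and $N\subseteq Q$, we have
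\begin{equation}\label{eq:cut}
M\cap N=(M\cap Q)\cap N,\quad\text{where } M\cap Q\in p\text{ and }M\cap Q\leq Q.
\end{equation}
If $Q$ is transitive, this applies to every $N\in q$, and $p\wedge q$ is the path $q\cup p^+$.

For small $Q$, we use induction on the number of transitive nodes in $q$. Let $W$ be the last of them, or let $W=\emptyset$ if there is none. Every $M<Q$ in $p$ belongs to $q$ or to $W$. Indeed, if $M\notin q$, then $M\notin Q$, so $p$ has a transitive node between $M$ and $Q$. The last such node is in $Q$, hence in $q$, and is therefore a subset of $W$. Put
\[
p_0=\{M\cap W\mid M\in p\}\setminus\{W\},\qquad q_0=q\cap W.
\]

\begin{claim*}
$p_0\wedge q_0$ is a path contained in $W$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We may assume $W\neq\emptyset$. It suffices to show that $p_0$ is a condition contained in $W$ with $p_0\cap Q\subseteq q$, for then the induction hypothesis applies to $p_0$, $q_0$ and the node $Q\cap W$. If $W\in p$, then $p_0=p\cap W$ and this is clear.

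Let $W\notin p$. The nodes $M<Q$ of $p$ that are not in $W$ come after $W$ in $q$, so they are small and have $W$ as an element. Thus $p$ begins with $p\cap W$ and continues with small nodes $M_0\in\dots\in M_k$, which have $W$ as an element and include $Q$. It then either ends or continues with a transitive node $W'$. Since $M\cap W=(M\cap W')\cap W$, the nodes $M\geq W'$ contribute nothing new to $p_0$. Hence
\[
p_0=(p\cap W)\cup\{M_0\cap W,\dots,M_k\cap W\}.
\]
This is a path, because $M\cap W\in M_i\cap W$ when $M$ is the predecessor of $M_i$ in $p$. It is closed under intersections because $p$ is. Finally, if $M_i\cap W\in Q$, then $Q\not\subseteq M_i$. So $M_i<Q$, which gives $M_i\in q$ and $M_i\cap W\in q$.
\end{proof}

Now $r=(p_0\wedge q_0)\cup(q\setminus W)\cup p^+$ is a path with $p\cup q\subseteq r\subseteq p\wedge q$. Let $M\in p$ and $N\in q$. If $N\leq W$, then $M\cap N=(M\cap W)\cap N\in r$. Otherwise $N$ is small, so $N\subseteq Q$, and by \eqref{eq:cut} we may assume $M\leq Q$. If $M=Q$ or $M\in q$, then $M\cap N\in q$. If $M\in W$, then $M\cap N=M\cap(N\cap W)\in p_0\wedge q_0$. Hence $r=p\wedge q$.
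\end{proof}

\begin{lemma}\label{master}
Let $K\in X\prec\HH(\chi)$ be such that $Q=X\cap K$ is a node. Every condition in $X$ has an extension that contains $Q$. If $G$ is generic and $Q\in\bigcup G$, then $G\cap X$ meets every dense set in $X$, and so $X[G]\cap\V=X$. In particular, $\PP(K)$ is proper.
\end{lemma}

\begin{proof}
A condition $q\in X$ is extended by $\{Q\}\wedge q$. Let $Q\in p$ and let $D\in X$ be dense. Some element of $D$ includes the finite set $p\cap Q\in X$, so there is such an element $q$ in $X$. Then $p\wedge q$ extends both $p$ and $q$.
\end{proof}

Let $W$ be a transitive node. By Lemma \ref{amalg}, the map $p\mapsto p\cap W$ is a projection from the conditions containing $W$ onto $\PP(W)$. Choosing a generic filter $G$ with $W\in\bigcup G$ therefore amounts to first choosing the $\PP(W)$-generic filter $g=G\cap W$, and then forcing over $\V[g]$ with the \emph{quotient}
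\[
\QQ=\{p\in\PP(K)\mid W\in p,\ p\cap W\in g\}.
\]

\begin{definition}[\cite{Ham}]
A pair $M\subseteq N$ of transitive models of $\ZFC^-$ has the \emph{$\sigma$-approximation property} if $M$ contains every $A\in N$ that is a subset of an element of $M$ and satisfies $A\cap b\in M$ for all $b\in M$ that are countable in $M$. A partial order has this property if it forces it for the pair consisting of the ground model and the extension.
\end{definition}

For such a pair, an ordinal of uncountable cofinality in $M$ has uncountable cofinality in $N$. Otherwise, a cofinal set of order type $\omega$ would have finite intersection with each countable set of $M$, and would thus belong to $M$.

\begin{lemma}\label{approx}
If $G$ is $\PP(K)$-generic, then $(\V,\V[G])$ has the $\sigma$-approximation property, and so does $(\V[G\cap W],\V[G])$ for every transitive node $W\in\bigcup G$.
\end{lemma}

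\begin{proof}
We treat the first pair as the case $W=\emptyset$, $\QQ=\PP(K)$. Put $g=G\cap W$. It suffices to consider a set of ordinals $A\in\V[G]$ whose intersections with countable sets of $\V[g]$ lie in $\V[g]$. Let $\dot A\in\V[g]$ be a $\QQ$-name for $A$. By Lemma \ref{master} and genericity, there is a countable $X\prec\HH(\chi)$ in $\V$ such that $K,W\in X$, $\dot A\in X[g]$ and $Q=X\cap K\in\bigcup G$. Since $A\cap X\in\V[g]$, some $p\in G\cap\QQ$ with $Q\in p$ decides $\xi\in\dot A$ for all ordinals $\xi\in X$.

Suppose that two conditions $q_0,q_1\in\QQ$ that include $p\cap Q$ decide some statement $\xi\in\dot A$ in opposite ways. By elementarity, we may take $q_0,q_1,\xi$ in $X[g]\cap\V=X$. Then $r_i=p\wedge q_i$ is a condition. Each node in $r_i\cap W$ is an intersection of nodes from $p\cap W$ and $q_i\cap W$, so it belongs to any common extension of these two elements of $g$. Hence $r_i\cap W\in g$, that is, $r_i\in\QQ$. This is impossible, since $p$ decides $\xi\in\dot A$.

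It follows that $\xi\in A$ if and only if some condition in $\QQ$ that includes $p\cap Q$ forces $\xi\in\dot A$. Therefore $A\in\V[g]$.
\end{proof}

\section{Inaccessible cardinals}

This section proves the first part of Theorem \ref{main}. A \emph{weak Kurepa tree} is a tree of size and height $\omega_1$ with at least $\omega_2$ cofinal branches.

\begin{lemma}\label{regular}
Let $\theta$ be countably inaccessible and let $G$ be $\PP_\theta$-generic. Then the transitive nodes in $\bigcup G$ cover $\HH(\theta)^\V$, the cardinal $\theta$ is regular in $\V[G]$, and each bounded subset of $\theta$ in $\V[G]$ lies in $\V[G\cap W]$ for some transitive node $W\in\bigcup G$. If $\theta$ is inaccessible, then $\HH(\theta)^{\V[G]}=\{\tau^G\mid\tau\in\V_\theta\}$.
\end{lemma}

\begin{proof}
Any given element of $\HH(\chi)$ lies in a countably closed $X\prec\HH(\chi)$ with $\theta\in X$, $|X|<\theta$ and $X\cap\theta\in\theta$. Then $W=X\cap\HH(\theta)$ is a transitive node. By Lemma \ref{master} and genericity, we can arrange that $W\in\bigcup G$. If $X$ contains some $\mu<\theta$ and a name for a function $f:\mu\to\theta$, then every value of $f$ lies in $X$ and is decided by a condition in $G\cap W$. So $f$ is bounded and has a $\PP(W)$-name in $\HH(\theta)$. If $\theta$ is inaccessible, then $\V_\theta[G\cap W]$ is a model of $\ZFC$, and so it contains every set coded by such a function.
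\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume that $\theta>\omega_1$ is regular, since otherwise both sides of the first equivalence fail. Put $K=\HH(\theta)$ and let $G$ be generic.

\begin{claim*}
Let $W\in W'$ be consecutive transitive nodes in $\bigcup G$, or let $W=\emptyset$ and $W'=K$ if there are no transitive nodes. Then $|W'|\leq\omega_1$ in $\V[G]$.
\end{claim*}

\begin{proof}[Proof of the Claim]
The small nodes of $\bigcup G$ between $W$ and $W'$ are linearly ordered by $\in$. So $M\mapsto M\cap\omega_1$ is injective on them, and there are at most $\omega_1$ of them. Given $x\in W'$, genericity provides a small node $Q\in\bigcup G$ that contains $x$, $W$ and, if it is a node, $W'$. Then $Q\cap W'$ is one of the above nodes and contains $x$.
\end{proof}

Suppose that $\theta$ is not countably inaccessible. The least $\delta$ with ${}^\omega\delta\notin K$ is definable in $K$, so a transitive node $W$ would satisfy ${}^\omega\delta\subseteq W\in K$. Hence there are no transitive nodes, and $\theta$ is collapsed by the claim.

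Now let $\theta$ be countably inaccessible. The claim, properness and Lemma \ref{regular} show that $\theta=\omega_2^{\V[G]}$. If $\theta$ is inaccessible, then a tree of height $\omega_1$ on the set $\omega_1$ lies in some $\V[G\cap W]$. By Lemma \ref{approx}, so do all of its cofinal branches. There are fewer than $\theta$ of them, since $\theta$ is inaccessible in $\V[G\cap W]$.

If $\theta$ is not inaccessible, let $\mu<\theta$ be least with $2^\mu\geq\theta$. Then $2^{<\mu}<\theta\leq(2^{<\mu})^{\cof(\mu)}$, so $\cof(\mu)>\omega$. Thus $\mu$ has cofinality $\omega_1$ in $\V[G]$. Restricting $({}^{<\mu}2)^\V$ to a cofinal set of levels of order type $\omega_1$ gives a weak Kurepa tree.
\end{proof}

\section{Internal large cardinals and Mahlo cardinals}

From now on, $\theta$ is inaccessible in $\V$, and $\V_\alpha$ always refers to the ground model. The transitive nodes of $\HH(\theta)=\V_\theta$ are the sets $\V_\kappa\prec\V_\theta$ with $\kappa<\theta$ of uncountable cofinality. They are linearly ordered by $\in$. So any two conditions without small nodes are compatible, and these conditions form a trivial forcing.

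\emph{For the rest of the paper, $\PP$ is either $\PP_\theta$ or this trivial suborder, and $G$ is $\PP$-generic over $\V$.} We put $G_\kappa=G\cap\V_\kappa$. For both choices of $\PP$, we show that $\Phi(\theta)$ holds in $\V$ if and only if $\varphi(\theta)$ holds in $\V[G]$. This proves Theorem \ref{main}(ii).

The consequences of Lemmas \ref{amalg}, \ref{approx} and \ref{regular} that we use are obvious for the trivial suborder. In particular, in both cases $\theta>\omega_1$ is regular in $\V[G]$, the pair $(\V,\V[G])$ has the $\sigma$-approximation property, and each countable subset of $\V$ in $\V[G]$ is covered by a countable set of $\V$.

The internal large cardinal principles of \cite{HLN} can be stated as follows.

\begin{definition}
Let $\vartheta>\theta$ be regular. An \emph{AP pair} $(j,N)$ consists of
\begin{itemize}
\item an elementary embedding $j:M\to\HH(\vartheta)$, with $M\in\HH(\vartheta)$ transitive, that sends its critical point $\kappa$ to $\theta$, and
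\item a transitive $\ZFC^-$-model $N\subseteq\HH(\vartheta)$ such that $(N,\HH(\vartheta))$ has the $\sigma$-approximation property.
\end{itemize}
The pair is \emph{$\delta$-closed} if $M\in N$ and $\Pow_{\omega_1}(\delta)^N\subseteq M$. There are \emph{enough} AP pairs with a given property if, for all sufficiently large regular $\vartheta$ and all $x\in\HH(\vartheta)$, some AP pair with this property satisfies $x\in\ran(j)$.

We call $\theta$ \emph{internally AP Mahlo} if there are enough $\kappa$-closed AP pairs such that $\kappa$ is regular in $N$.
\end{definition}

When we discuss a pair, $M$ and $\kappa$ always have this meaning. Note that $\ran(j)\cap\theta=\kappa$. Hence each set of size less than $\theta$ in $\ran(j)$ is a subset of $\ran(j)$, and $\kappa$ belongs to each club subset of $\theta$ in $\ran(j)$. Moreover, $\kappa$ is regular in $M$, and countable elements of $M$ are countable in $M$, since $\omega_1^M=\omega_1$.

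All pairs that we construct arise in the same way. In $\V$, call $X\prec\HH(\vartheta)$ \emph{good} if $\theta\in X$, $|X|<\theta$, and $\kappa=X\cap\theta$ is an ordinal of uncountable cofinality. Then $X\cap\V_\theta=\V_\kappa$ is a transitive node, and $p\cup\{\V_\kappa\}\in\PP$ for all $p\in\PP\cap X$. Let $i:\bar M\to\HH(\vartheta)$ invert the transitive collapse of $X$.

\begin{lemma}\label{lift}
Let $X$ be good, with $\V_\kappa\in\bigcup G$. Then $i$ extends to an elementary embedding $j$ from $M=\bar M[G_\kappa]$ to $\HH(\vartheta)^{\V[G]}$. Together with $N=\HH(\vartheta)^{\V[G_\kappa]}$, it forms an AP pair in $\V[G]$. This pair is $\delta$-closed whenever $\bar M$ contains all countable subsets of $\delta$ from $\V$. In particular, it is $\kappa$-closed.
\end{lemma}

\begin{proof}
The map $i$ fixes $\V_\kappa$ pointwise and sends $\PP\cap\V_\kappa$ to $\PP$. Since $G_\kappa\subseteq G$ is generic for $\PP\cap\V_\kappa$, we may define $j(\tau^{G_\kappa})=i(\tau)^G$. Clearly $M\in N$, and Lemma \ref{approx} gives the approximation property.

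Let $b\subseteq\delta$ be countable in $N$. As $\PP\cap\V_\kappa$ is proper, there is a countable $R\subseteq\V_\kappa\times\delta$ in $\V$ such that $b$ is the image $R[G_\kappa]=\{\xi\mid\exists s\in G_\kappa\ (s,\xi)\in R\}$. The model $\bar M$ contains the domain and the range of $R$, as well as all reals of $\V$. So $R\in\bar M$ and $b\in M$.
\end{proof}

We call $(j,N)$ the pair \emph{induced} by $X$. By genericity, we obtain enough AP pairs with some property in $\V[G]$ if we can do the following for all large regular $\vartheta$. Given $p\in\PP$ and names in $\HH(\vartheta)$ for the parameters, we find a good $X$ that contains $p$ and these names, and an extension of $p\cup\{\V_\kappa\}$ that forces the induced pair to have the property.

A \emph{filtration} is a continuous increasing chain $\langle X_\alpha\mid\alpha<\theta\rangle$ of elementary submodels of $\HH(\vartheta)$ of size less than $\theta$, such that $\alpha\subseteq X_\alpha$ and $X_0$ contains $\theta$, $p$ and the given names. Its \emph{club} is the set of all $\kappa$ with $X_\kappa\cap\theta=\kappa$.

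A \emph{$\theta$-tree} is a tree of height $\theta$ whose levels have size less than $\theta$.

\begin{lemma}\label{branch}
In $\V[G]$, let $(j,N)$ be a $\kappa$-closed AP pair with $\kappa$ regular in $N$, and let $T=j(S)$ be a $\theta$-tree on the set $\theta$. Then $S$ has a cofinal branch in $N$.
\end{lemma}

\begin{proof}
The tree $S$ consists of the first $\kappa$ levels of $T$, so a node on level $\kappa$ determines a cofinal branch $c$ through $S$. A countable subset of $S$ in $N$ is bounded in height, so its intersection with $c$ can be computed in $N$ from a single node of $S$. By approximation, $c\in N$.
\end{proof}

Following Todor\v cevi\'c, a tree $T$ of height $\theta$ is \emph{special} if there is a map $r:T\to T$ that moves each non-minimal node strictly down, and each of whose fibres is a union of fewer than $\theta$ antichains. For $\theta=\omega_2$, this is equivalent to $T$ being a union of $\omega_1$ antichains \cite[Theorem 14]{Tod85}. By pressing down, $\ZFC^-$ proves that a special tree of uncountable regular height has no cofinal branch.

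\begin{theorem}\label{mahlo}
These statements are equivalent.
\begin{enumerate}
\item In $\V$, the cardinal $\theta$ is Mahlo.
\item In $\V[G]$, the cardinal $\theta$ is internally AP Mahlo.
\item In $\V[G]$, there are no special $\theta$-Aronszajn trees.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and pick an inaccessible $\kappa$ in the club of a filtration. By Lemma \ref{regular}, applied to $\kappa$, the pair induced by $X_\kappa$ is as required for (ii).

Assume (ii). If the tree $T$ in Lemma \ref{branch} were special, then $S$ would be special in $M$, hence in $N$, and would have no cofinal branch in $N$. So (iii) holds.

Finally, assume that (i) fails. Then $\V$ contains a special $\theta$-tree, by a theorem of Todor\v cevi\'c \cite[Theorem 6.1.4]{Tod07}. It remains a special $\theta$-tree in $\V[G]$, so (iii) fails. We include a construction, based on a classical fact about regressive functions.

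Let $C\subseteq\theta$ be a club of singular cardinals. By induction on $\beta<\theta$, there is an injective regressive function $t_\beta$ on $C\cap(\beta+1)$. For $\beta\notin C$, nothing needs to be done, as $C$ is closed. For $\beta\in C$, take a cofinal sequence $\langle\beta_\xi\mid\xi<\mu\rangle$ in $\beta$ with $\mu<\beta_0$. Using G\"odel pairing, put $t_\beta(\beta)=\pair{\mu}{0}$ and, for $\alpha\in C\cap\beta$, put $t_\beta(\alpha)=\pair{\xi}{t_{\beta_\xi}(\alpha)}$, where $\xi$ is least with $\alpha\leq\beta_\xi$.

The pairs $(\beta,t)$ with $t$ injective and regressive on $C\cap(\beta+1)$ thus form a $\theta$-tree under restriction. Send $(\beta,t)$ to its restriction to level $t(\beta)$ if $\beta\in C$, and to level $\sup(C\cap\beta)$ otherwise. In each fibre, the nodes with $\beta\in C$ form an antichain, and the remaining nodes lie on boundedly many levels.
\end{proof}

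\section{Indescribable cardinals}

Variables of type $k$ range over the $k$-th iterated power set of the domain. A $\Pi^m_n$-formula consists of $n$ alternating blocks of quantifiers of type $m$, the first of them universal, followed by a formula whose quantifiers have smaller type. The cardinal $\theta$ is \emph{$\Pi^m_n$-indescribable} if each $\Pi^m_n$-statement true of some $A\subseteq\V_\theta$ in $\V_\theta$ is true of $A\cap\V_\kappa$ in $\V_\kappa$ for some $\kappa<\theta$. Finitely many parameters can be merged into one.

We use three classical facts \cite[Sections 6 and 7]{Kan}. There is a universal $\Pi^m_n$-formula. The ordinal $\kappa$ above can be taken to be inaccessible and in any given club. An inaccessible cardinal is $\Pi^1_1$-indescribable if and only if it has the tree property.

\begin{definition}
We call $\theta$ \emph{internally AP $\Pi^m_n$-indescribable} if there are enough $\kappa$-closed AP pairs such that $\kappa$ is regular in $N$ and
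\[
(\HH(\kappa)\models\Psi(A))^M\ \Longrightarrow\ (\HH(\kappa)\models\Psi(A))^N
\]
for all $\Pi^m_n$-formulas $\Psi$ and all $A\in\Pow(\HH(\kappa))^M$.\footnote{In a model of $\ZFC^-$, we understand this satisfaction statement to include the existence of $\HH(\kappa)$ and of its first $m-1$ iterated power sets; compare \cite[Lemma 5.4]{HLN}. The models that we construct contain all finitely iterated power sets of $\HH(\kappa)$.}
\end{definition}

We code $\omega$-sequences without raising types. For $y$ of type $0$ and $l<\omega$, let $(y)_l=y(l)$ if this is defined, and $(y)_l=\emptyset$ otherwise. For $Z$ of type $k+1$, let $(Z)_l=\{(y)_1\mid y\in Z,\ (y)_0=l\}$. This operation is absolute, and its definition quantifies only over types up to $k$. If $\cof(\kappa)>\omega$, then every $\omega$-sequence from $\V_{\kappa+k}$ in $\V$ has the form $\langle(y)_l\mid l<\omega\rangle$ for some $y\in\V_{\kappa+k}$.

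Let $\kappa\leq\theta$ be inaccessible with $\V_\kappa\prec\V_\theta$, and let $g$ be generic for $\PP\cap\V_\kappa$. We evaluate elements of $\V_\kappa$ as ordinary names. For $Z\in\V_{\kappa+k+1}$, we put $Z^g=\{((y)_1)^g\mid y\in Z,\ (y)_0\in g\}$. Let $F_\kappa\subseteq\V_\kappa$ code the order $\PP\cap\V_\kappa$ and its forcing relation for atomic formulas about names in $\V_\kappa$.

\begin{lemma}\label{forcingdef}
The objects of type $k$ over $\HH(\kappa)^{\V[g]}$ are exactly the values of the elements of $\V_{\kappa+k}$. For every $\Pi^m_n$-formula $\Psi$ there is a $\Pi^m_n$-formula $\Psi^+$, independent of $\kappa$, such that for all $s\in\PP\cap\V_\kappa$ and $Z\subseteq\V_\kappa$,
\[
s\Vdash\text{``}\,\HH(\kappa)\models\Psi(Z^{\dot g})\text{''}\iff\V_\kappa\models\Psi^+(s,Z,F_\kappa).
\]
\end{lemma}

\begin{proof}
The case $k=0$ is Lemma \ref{regular}. If $\sigma$ is an ordinary name for an object of type $k+1$, let $Z$ consist of all $y\in\V_{\kappa+k}$ such that $(y)_0$ is a condition forcing $((y)_1)^{\dot g}\in\sigma$. By induction, $Z$ is forced to have the same value as $\sigma$.

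With the maximal principle, it follows that $s$ forces $\forall v\,\psi$ (or $\exists v\,\psi$), where $v$ has type $m$, if and only if $s$ forces $\psi(Z^{\dot g})$ for all (or some) $Z\in\V_{\kappa+m}$. This translates the prefix of $\Psi$. For the rest of $\Psi$, use the usual recursive clauses of the forcing relation, starting from $F_\kappa$ and reducing equality in higher types to membership by extensionality. These clauses quantify only over conditions and over names of type less than $m$.
\end{proof}

\begin{theorem}
For $0<m,n<\omega$, statements (i) and (ii) are equivalent. For $m=n=1$, they are also equivalent to (iii).
\begin{enumerate}
\item In $\V$, the cardinal $\theta$ is $\Pi^m_n$-indescribable.
\item In $\V[G]$, the cardinal $\theta$ is internally AP $\Pi^m_n$-indescribable.
\item In $\V[G]$, the cardinal $\theta$ has the tree property.
\end{enumerate}
\end{theorem}

\begin{proof}
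Assume (i). Take a filtration with $\vartheta>|\V_{\theta+\omega}|$, and let $\langle B_\xi\mid\xi<\theta\rangle$ list the subsets of $\V_\theta$ in its union. Let $T$ be the set of all $(\Psi,\xi)$ such that $\Psi$ is $\Pi^m_n$ and $\V_\theta\models\Psi(B_\xi)$. By means of the universal formula, ``$\Psi(B_\xi)$ holds for all $(\Psi,\xi)\in T$'' is a single $\Pi^m_n$-statement. Reflect it to an inaccessible $\kappa$ in the club of the filtration with $X_\kappa\cap\V_{\theta+1}=\{B_\xi\mid\xi<\kappa\}$. Then every $\Pi^m_n$-statement over $\V_\kappa$ that holds in the collapse $\bar M$ of $X_\kappa$ holds in $\V$.

In the induced pair, $\kappa$ is regular in $N$ by Lemma \ref{regular}. Suppose that $(\HH(\kappa)\models\Psi(A))^M$. By elementarity, Lemma \ref{forcingdef} holds for $\kappa$ in $\bar M$. So $A=Z^{G_\kappa}$ for some $Z\in\bar M$, and $\Psi^+(s,Z,F_\kappa)$ holds in $\bar M$ for some $s\in G_\kappa$. This statement then holds in $\V$, and hence $\HH(\kappa)\models\Psi(A)$ holds in $\V[G_\kappa]$ and in $N$. This proves (ii).

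Assume (ii), and let $\V_\theta\models\Psi(A)$ hold in $\V$. In $\V[G]$, take a witnessing pair with $\V_\theta,A\in\ran(j)$ and $\vartheta$ large. Then $\ran(j)\cap\V_\theta=\V_\kappa$, so $j(\V_\kappa)=\V_\theta$ and $j(A\cap\V_\kappa)=A$. Since $\kappa$ is regular in $N$, approximation gives $\cof(\kappa)>\omega$.

Let $\Gamma_0(u,v)$ say that $v\in u$. Let $\Gamma_{k+1}(u,Z)$ say that $\Gamma_k(u,z)$ holds for all $z\in Z$, and that $\{l<\omega\mid(y)_l\in Z\}\in u$ whenever $\Gamma_k(u,y)$ holds. The quantifiers in $\Gamma_{k+1}$ have type at most $k$.

\begin{claim*}
For $k\leq m$, the formula $\Gamma_k(\V_\theta,\cdot)$ defines $\V_{\theta+k}$ over $\HH(\theta)$ in $\V[G]$. Moreover, $\V_{\kappa+k}\subseteq N$, and $\Gamma_k(\V_\kappa,\cdot)$ defines $\V_{\kappa+k}$ over $\HH(\kappa)$ in $N$.
\end{claim*}

\begin{proof}[Proof of the Claim]
The case $k=0$ is clear. Assume the claim for some $k<m$, and let $Z\in\V_{\kappa+k+1}$. Then $Z$ is a subset of $\Pow^k(\HH(\kappa))^N\in N$. If $b\in N$ is countable, then $Z\cap b$ is covered by a countable $c\subseteq Z$ from $\V$. The set $c$ is empty or coded by an element of $\V_{\kappa+k}$, so $c\in N$ and $Z\cap b=c\cap b\in N$. By approximation, $Z\in N$.

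In either model, $\Gamma_{k+1}$ says that $Z$ is a subset of the $k$-th level in question, and that $Z\cap b\in\V$ for all countable subsets $b\in\V$ of this level. By the approximation property of $(\V,\V[G])$, this holds exactly for the subsets that lie in $\V$.
\end{proof}

Restricting the quantifiers of $\Psi$ to the formulas $\Gamma_k$ gives a $\Pi^m_n$-formula $\Psi^*$ such that $\HH(\theta)\models\Psi^*(\V_\theta,A)$ in $\V[G]$. So $\HH(\kappa)\models\Psi^*(\V_\kappa,A\cap\V_\kappa)$ holds in $M$, and hence in $N$. By the claim, $\V_\kappa\models\Psi(A\cap\V_\kappa)$ holds in $\V$. This proves (i).

Let $m=n=1$. The absence of cofinal branches is a $\Pi^1_1$-statement, so (ii) implies (iii) by Lemma \ref{branch}. By approximation, a $\theta$-Aronszajn tree of $\V$ gains no cofinal branch in $\V[G]$, so (iii) implies (i).
\end{proof}

\section{Subtle, ineffable and supercompact cardinals}

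An \emph{$I$-list} is a sequence $\vec d=\langle d_a\mid a\in I\rangle$ with $d_a\subseteq a$ for all $a\in I$. The cardinal $\theta$ is \emph{subtle} if, for every $\theta$-list and every club $C\subseteq\theta$, there are $\alpha<\beta$ in $C$ with $d_\alpha=d_\beta\cap\alpha$. The principles $\SSP$ and $\ISP$ below are due to Wei\ss\ \cite{WeiT,Wei}.

\begin{definition}
A $\theta$-list is \emph{slender} if there is a club of $\gamma<\theta$ such that, for each $\alpha<\gamma$, some $\beta<\gamma$ satisfies $d_\beta\cap\alpha=d_\gamma\cap\alpha$. The principle $\SSP(\theta)$ is subtlety restricted to slender lists.

We call $\theta$ \emph{internally AP subtle} if, for every $\theta$-list $\vec d$ and every club $C\subseteq\theta$, there are enough $\kappa$-closed AP pairs with $\vec d,C\in\ran(j)$ such that $d_\kappa\in N$ implies $d_\alpha=d_\kappa\cap\alpha$ for some $\alpha\in C\cap\kappa$.
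\end{definition}

\begin{theorem}
These statements are equivalent.
\begin{enumerate}
\item In $\V$, the cardinal $\theta$ is subtle.
\item In $\V[G]$, the cardinal $\theta$ is internally AP subtle.
\item In $\V[G]$, the principle $\SSP(\theta)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and suppose that $p$ forces that no pair in $\HH(\vartheta)$ is as required for $\dot x$, $\dot C$ and $\dot d$. Let $E$ be the club of a filtration, and let $\kappa\in E$ have uncountable cofinality. Consideration of the pair induced by $X_\kappa$ shows that $p\cup\{\V_\kappa\}$ forces
\begin{equation}\label{eq:subtle}
\kappa\in\dot C,\qquad\dot d_\kappa\in\V[\dot G_\kappa],\qquad\dot d_\alpha\neq\dot d_\kappa\cap\alpha\ \text{ for all }\alpha\in\dot C\cap\kappa.
\end{equation}
Choose $p_\kappa\leq p\cup\{\V_\kappa\}$ and a $(\PP\cap\V_\kappa)$-name $\dot e_\kappa$ such that $p_\kappa$ forces $\dot d_\kappa$ to be the value of $\dot e_\kappa$. Let $R_\kappa$ be the set of all $(s,\xi,l)\in(\PP\cap\V_\kappa)\times\kappa\times2$ such that, in $\PP\cap\V_\kappa$, the condition $s$ decides $\xi\in\dot e_\kappa$ with truth value $l$. Put
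\[
A_\kappa=\{(0,p_\kappa\cap\V_\kappa)\}\cup(\{1\}\times R_\kappa).
\]
For $\kappa\in E$ of countable cofinality, put $A_\kappa=\{2\}\times c_\kappa$, where $c_\kappa$ is cofinal in $\kappa$ of order type $\omega$. By thinning out $E$, we may assume that $p_\alpha\in\V_\kappa$ whenever $\alpha<\kappa$ are in $E$ and $p_\alpha$ is defined.

A bijection $\theta\to\V_\theta$ in $X_0$ maps each $\kappa\in E$ onto $\V_\kappa$. So subtlety yields $\alpha<\kappa$ in $E$ with $A_\alpha=A_\kappa\cap\V_\alpha$. Since $A_\kappa\cap\V_\alpha$ has only finitely many elements with first coordinate $2$, the cofinality of $\alpha$ is uncountable. Then so is that of $\kappa$, and we have $p_\kappa\cap\V_\kappa=p_\alpha\cap\V_\alpha$ and $R_\alpha\subseteq R_\kappa$. By Lemma \ref{amalg}, $p_\alpha\cup p_\kappa$ is a condition.

Consider a generic filter that contains this condition. For each $\xi<\alpha$, some member of the filter in $\V_\alpha$ decides $\xi\in\dot e_\alpha$, and it decides $\xi\in\dot e_\kappa$ in the same way. Hence $p_\alpha\cup p_\kappa$ forces $\alpha\in\dot C$ and $\dot d_\alpha=\dot d_\kappa\cap\alpha$, contradicting \eqref{eq:subtle}. This proves (ii).

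Assume (ii). Given a slender list and a club $C$, shrink $C$ so that it witnesses slenderness, and take a witnessing pair. Then $\kappa\in C$. A countable $b\subseteq\kappa$ in $N$ lies in $M$ and is therefore bounded in $\kappa$. So $d_\kappa\cap b=d_\beta\cap b\in M$ for some $\beta<\kappa$. By approximation $d_\kappa\in N$, and (iii) follows.

Assume (iii), and let $\vec d$ be a $\theta$-list in $\V$. For $\alpha<\theta$, inaccessibility gives $f(\alpha)<\theta$ such that each set of the form $d_\beta\cap\alpha$ occurs for some $\beta<f(\alpha)$. The closure points of $f$ witness that $\vec d$ is slender in $\V[G]$, and (i) follows.
\end{proof}

Let $\lambda\geq\theta$ be a cardinal. An \emph{ineffable branch} of a $\Pow_\theta(\lambda)$-list is a set $D\subseteq\lambda$ such that $d_a=D\cap a$ for stationarily many $a$. The cardinal $\theta$ is \emph{$\lambda$-ineffable} if every such list has an ineffable branch. Recall that each club in $\Pow_\theta(A)$ contains all closure points of some function $f:[A]^{<\omega}\to\Pow_\theta(A)$.

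\begin{definition}
A $\Pow_\theta(\lambda)$-list is \emph{slender} if, for all sufficiently large cardinals $\nu$, there is a club of $Y\in\Pow_\theta(\HH(\nu))$ such that $d_{Y\cap\lambda}\cap b\in Y$ for all countable $b\subseteq\lambda$ in $Y$. The principle $\ISP(\theta,\lambda)$ says that all slender lists have ineffable branches.

We call $\theta$ \emph{internally AP $\lambda$-ineffable} if, for every $\Pow_\theta(\lambda)$-list $\vec d$, there are enough AP pairs with the following properties: $\vec d\in\ran(j)$, $\lambda=j(\delta)$ for some $\delta<\theta$, the pair is $\delta$-closed, and $j^{-1}[d_{j[\delta]}]$ belongs to $M$ if it belongs to $N$.
\end{definition}

\begin{theorem}\label{ineffable}
For every cardinal $\lambda\geq\theta$, statement (ii) below implies (iii), and (iii) implies (i). If $\lambda^\omega=\lambda$ in $\V$, then all three are equivalent.
\begin{enumerate}
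\item In $\V$, the cardinal $\theta$ is $\lambda$-ineffable.
\item In $\V[G]$, the cardinal $\theta$ is internally AP $\lambda$-ineffable.
\item In $\V[G]$, the principle $\ISP(\theta,\lambda)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and $\lambda^\omega=\lambda$. Suppose that $p$ forces that no pair in $\HH(\vartheta)$ is as required for $\dot x$ and $\dot d$. Fix a surjection $h:\lambda\to\Pow_{\omega_1}(\lambda)$ and a bijection $\pi:\V_\theta\times\lambda\to\lambda$. Let $\mathcal X$ be the club of all $X\prec\HH(\vartheta)$ of size less than $\theta$ with $X\cap\theta\in\theta$ that contain all of these objects. We define a $\Pow_\theta(\lambda)$-list $\vec e$ in $\V$.
\begin{itemize}
\item[(a)] If $a$ has a countable subset that is not in $h[a]$, let $e_a$ be such a subset.
\item[(b)] Suppose that (a) fails and $a=X\cap\lambda$ for some $X\in\mathcal X$. Then $X$ contains all countable subsets of $a$. So $X$ is good, with $\kappa=a\cap\theta$, and the induced pair is $\otp(a)$-closed. As this pair is not as required, $p\cup\{\V_\kappa\}$ forces $\dot d_a\in\V[\dot G_\kappa]$. Choose $p_a\leq p\cup\{\V_\kappa\}$ and $R_a\subseteq\V_\kappa\times a$ such that $p_a$ forces $\dot d_a=R_a[\dot G_\kappa]$. Put $e_a=\pi[R_a]$.
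\item[(c)] In all other cases, put $e_a=\emptyset$.
\end{itemize}
Let $D$ be an ineffable branch. Pick $X\in\mathcal X$ with $D\in X$ such that $a=X\cap\lambda$ satisfies $e_a=D\cap a$. In case (a), the set $D\cap X$ is countable. Since $\omega_1\subseteq X$, so is $D$. Then $e_a=D\in X$ and hence $e_a\in h[a]$, which is absurd.

So case (b) applies. The set $R=\pi^{-1}[D]\in X$ satisfies $R\cap X=R_a$. If $\bar R\in\bar M$ is its collapse, then $p_a$ forces $j^{-1}[\dot d_a]=\bar R[\dot G_\kappa]\in M$ for the pair induced by $X$. This contradicts the choice of $p$ and proves (ii).

Assume (ii), and work in $\V[G]$. Let $\vec d$ be slender, and let the closure points of $f$ witness this for some large $\nu$. Take a witnessing pair with $f\in\ran(j)$, and put $a=j[\delta]$. Let $b\subseteq\delta$ be countable in $N$, so that $b\in M$. The closure $Y$ of $a\cup\{j(b)\}$ under $f$ is a subset of $\ran(j)$ of size less than $\theta$. Hence $Y\cap\lambda=a$ and $d_a\cap j(b)\in Y\subseteq\ran(j)$. This means that $j^{-1}[d_a]\cap b\in M$.

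By approximation, $j^{-1}[d_a]$ lies in $N$, and therefore in $M$. Its image $D\in\ran(j)$ satisfies $D\cap a=d_a$. As $a$ belongs to every club subset of $\Pow_\theta(\lambda)$ in $\ran(j)$, elementarity shows that $D$ is an ineffable branch. This proves (iii).

Assume (iii), and let $\vec d$ be a $\Pow_\theta(\lambda)$-list in $\V$. For $a\in\Pow_\theta(\lambda)^{\V[G]}\setminus\V$, approximation gives a countable $z_a\in\V$ with $z_a\cap a\notin\V$. Extend the list by $d_a=z_a\cap a$. Now $d_a\cap c\in\V$ whenever $c\subseteq a$ and $c\in\V$, for both the old and the new indices $a$.

The extended list is slender. To see this, let $Y\prec\HH(\nu)^{\V[G]}$ contain $\Pow_{\omega_1}(\lambda)^\V$ and satisfy $Y\cap\theta\in\theta$. Each countable $b\subseteq\lambda$ in $Y$ is covered by some $c\in\Pow_{\omega_1}(\lambda)^\V\cap Y$. Then $d_{Y\cap\lambda}\cap c\in\Pow(c)^\V\subseteq Y$, and so $d_{Y\cap\lambda}\cap b\in Y$.

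Let $D$ be an ineffable branch. For every countable $c\subseteq\lambda$ in $\V$, there is $a\supseteq c$ with $D\cap c=d_a\cap c\in\V$. So $D\in\V$. Let $D_0=D$ if $D$ is countable, and let $D_0\subseteq D$ have size $\omega_1$ otherwise. If $a\supseteq D_0$ and $d_a=D\cap a$, then $d_a$ is in $\V$ or uncountable, and therefore $a\in\V$. Thus each $f:[\lambda]^{<\omega}\to\Pow_\theta(\lambda)$ in $\V$ has a closure point $a\in\V$ with $d_a=D\cap a$. This proves (i).
\end{proof}

We call $\theta$ \emph{internally AP supercompact} if there are enough AP pairs with $M=\HH(\mu)^N$ for some $N$-cardinal $\mu<\theta$.

\begin{theorem}
These statements are equivalent.
\begin{enumerate}
\item In $\V$, the cardinal $\theta$ is supercompact.
\item In $\V[G]$, the cardinal $\theta$ is internally AP supercompact.
\item In $\V[G]$, the principle $\ISP(\theta,\lambda)$ holds for all cardinals $\lambda\geq\theta$.
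\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). As in \cite{Mag71}, reflect the restriction to $\HH(\vartheta)$ of an $|\HH(\vartheta)|$-supercompactness embedding. This gives a regular $\mu<\theta$ and an elementary $i:\HH(\mu)\to\HH(\vartheta)$ that sends its critical point $\kappa$ to $\theta$ and has the given parameters in its range. The range is good, and the induced pair has $M=\HH(\mu)[G_\kappa]=\HH(\mu)^N$. This proves (ii).

A pair as in (ii) with $j(\delta)=\lambda$ satisfies $\delta<\theta$ and $\Pow(\delta)^N\subseteq M\subseteq N$. This suffices for the derivation of $\ISP(\theta,\lambda)$ in Theorem \ref{ineffable}, so (ii) implies (iii).

By Theorem \ref{ineffable}, (iii) implies that $\theta$ is $\lambda$-ineffable in $\V$ for all $\lambda\geq\theta$. Magidor \cite{Mag74} proved that such cardinals are supercompact.
\end{proof}

\section{$\gamma$-supercompact and almost huge cardinals}

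Let $\gamma\geq\theta$ be an ordinal. A \emph{$\gamma$-measure over} a model $\V'$ is a fine, $\V'$-normal and $\V'$-${<}\theta$-complete ultrafilter $U$ on the Boolean algebra $\Pow(\Pow_\theta(\gamma))^{\V'}$ that gives a well-founded ultrapower of $\V'$. The ultrapower map $j$ has critical point $\theta$, the identity function represents $j[\gamma]$, and $U=\{A\mid j[\gamma]\in j(A)\}$.

\begin{definition}
We call $\theta$ \emph{AP-generically $\gamma$-supercompact} if some partial order with the $\sigma$-approximation property forces that there is a $\gamma$-measure over the ground model.

We call $\theta$ \emph{AP-generically almost huge with target $\lambda$} if $\lambda>\theta$ is inaccessible and some partial order with the $\sigma$-approximation property preserves the regularity of $\lambda$ and forces the following. There is a sequence $\langle U_\gamma\mid\theta\leq\gamma<\lambda\rangle$, with $U_\gamma$ a $\gamma$-measure over the ground model, such that:
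\begin{itemize}
\item[(a)] For $\gamma\leq\delta<\lambda$, the measure $U_\gamma$ is the image of $U_\delta$ under $a\mapsto a\cap\gamma$.
\item[(b)] For every $\gamma$ and every $f:\Pow_\theta(\gamma)\to\theta$ in the ground model, there is $\delta\in[\gamma,\lambda)$ with $f(a\cap\gamma)\leq\otp(a)$ for $U_\delta$-almost all $a$.
\end{itemize}
\end{definition}

\begin{lemma}\label{descent}
Let $\V[G][H]$ be a generic extension of $\V[G]$ with the $\sigma$-approximation property. Then $(\V,\V[G][H])$ has the $\sigma$-approximation property. If $U\in\V[G][H]$ is a $\gamma$-measure over $\V[G]$, then $\Pow_\theta(\gamma)^\V\in U$ and $U\cap\V\in\V$.
\end{lemma}

\begin{proof}
The first statement holds because countable subsets of $\V$ in $\V[G]$ are covered by countable sets of $\V$. In particular, the three models have the same $\omega_1$. Let $j$ be the ultrapower map of $\V[G]$.

\begin{claim*}
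If $Y\in\V$ and $a\in j(\Pow(Y)^\V)$, then $j^{-1}[a]\in\V$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $b\subseteq Y$ be countable in $\V$. Since $\Pow(b)^\V$ has size less than $\theta$, we have $a\cap j(b)\in j(\Pow(b)^\V)=j[\Pow(b)^\V]$. If $a\cap j(b)=j(c)$, then $j^{-1}[a]\cap b=c\in\V$. Now apply approximation.
\end{proof}

Put $I=\Pow_\theta(\gamma)^\V$ and $\mathcal C=\Pow_{\omega_1}(\gamma)^\V$. For $a\in j(\mathcal C)$, the set $c=j^{-1}[a]$ is countable, and it lies in $\V$ by the claim. So $c\in\mathcal C$ and $a\cap j[\gamma]=j[c]=j(c)\in j(\mathcal C)$. In $\V[G]$, approximation shows that $I$ contains every element of $\Pow_\theta(\gamma)$ whose intersections with members of $\mathcal C$ lie in $\mathcal C$. By elementarity, $j[\gamma]\in j(I)$, that is, $I\in U$.

Put $Y=\Pow(I)^\V$. Since $j[\gamma]\in j(I)$, the set $a=\{B\in j(Y)\mid j[\gamma]\in B\}$ belongs to $j(\Pow(Y)^\V)$. By the claim, $U\cap\V=j^{-1}[a]\in\V$.
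\end{proof}

Recall that $\theta$ is \emph{almost huge with target $\lambda$} if there is an elementary $j:\V\to M$ with critical point $\theta$, $j(\theta)=\lambda$ and ${}^{<\lambda}M\subseteq M$. We use the following criterion \cite[Theorem 24.11]{Kan}. Let $\lambda>\theta$ be inaccessible, and let $\langle u_\gamma\mid\theta\leq\gamma<\lambda\rangle\in\V$ be a sequence of normal fine measures on the sets $\Pow_\theta(\gamma)$ that satisfies (a). Suppose that, whenever $f:\Pow_\theta(\gamma)\to\theta$ satisfies $\otp(a)\leq f(a)$ for $u_\gamma$-almost all $a$, there is $\beta\in[\gamma,\lambda)$ with $f(a\cap\gamma)=\otp(a)$ for $u_\beta$-almost all $a$. Then $\theta$ is almost huge with target $\lambda$.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item The cardinal $\theta$ is $\gamma$-supercompact in $\V$ if and only if it is AP-generically $\gamma$-supercompact in $\V[G]$.
\item The cardinal $\theta$ is almost huge with target $\lambda$ in $\V$ if and only if it is AP-generically almost huge with target $\lambda$ in $\V[G]$.
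\end{enumerate}
\end{theorem}

\begin{proof}
For the forward implications, let $j:\V\to M$ witness the large cardinal property. If $\PP$ is trivial, let $\QQ$ be trivial. If $\PP=\PP_\theta$, put $K=j(\V_\theta)$. Since $M$ is countably closed, $K$ is as in Section \ref{sec:forcing} and $j(\PP)=\PP(K)$. Moreover, $\V_\theta$ is a transitive node of $K$. Let $\QQ\in\V[G]$ be the corresponding quotient, which has the $\sigma$-approximation property by Lemma \ref{approx}. A $\QQ$-generic filter generates a $j(\PP)$-generic filter that includes $j[G]=G$.

In both cases, $j$ therefore extends to $\V[G]$ after forcing with $\QQ$. If $\theta\leq\gamma<j(\theta)$ and $j[\gamma]\in M$, then
\[
U_\gamma=\{A\in\Pow(\Pow_\theta(\gamma))^{\V[G]}\mid j[\gamma]\in j(A)\}
\]
is a $\gamma$-measure over $\V[G]$. Its ultrapower is well-founded because it embeds into the target of $j$. This settles the forward implication of (i).

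In (ii), the cardinal $\lambda$ is inaccessible in $\V$ and in $\V[G]$, and $K=\V_\lambda$. So $\QQ$ preserves the regularity of $\lambda$, by Lemma \ref{regular} applied to $\lambda$. Clause (a) is clear, and (b) holds with $\delta=\max\{\gamma,j(f)(j[\gamma])\}$.

For the converse of (i), Lemma \ref{descent} shows that $U\cap\V$ is a normal fine measure on $\Pow_\theta(\gamma)$ in $\V$.

For the converse of (ii), the same lemma gives normal fine measures $u_\gamma=U_\gamma\cap\V\in\V$, which inherit (a) and (b). By (a), each proper initial segment of the sequence $\langle u_\gamma\mid\theta\leq\gamma<\lambda\rangle$ can be computed in $\V$ from a single $u_\delta$. As $\lambda$ is inaccessible in $\V$, approximation puts the whole sequence into $\V$.

Let $f$ be as in the criterion, and choose $\delta$ by (b). In the ultrapower by $u_\delta$, the function $a\mapsto f(a\cap\gamma)$ represents an ordinal $\beta$ with $\gamma\leq\beta\leq\delta$. This ordinal is also represented by $a\mapsto\otp(a\cap\beta)$. By (a), we get $f(a\cap\gamma)=\otp(a)$ for $u_\beta$-almost all $a$, and the criterion applies.
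\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

The implications from $\V[G]\models\varphi(\theta)$ to $\V\models\Phi(\theta)$ in Theorem \ref{main}(ii) used only three facts about the extension: $\theta$ remains regular, countable sets are covered by countable sets of $\V$, and the $\sigma$-approximation property holds. They therefore hold for every proper forcing with the $\sigma$-approximation property that keeps the inaccessible cardinal $\theta$ regular, without any chain condition.

The last section of \cite{HLN} contains further results and questions about the L\'evy collapse and Cantor subtrees. These are independent of Theorem \ref{main}, and we have not addressed them.

\end{document}
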